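\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Eigenvalue Estimate\\ in Periodic Homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Kenig--Lin--Shen estimate
$|\lambda_{\e,k}-\lambda_{0,k}|\le C\e\lambda_{0,k}^{3/2}$ for the Dirichlet
eigenvalues of periodic elliptic systems. The proof compares the energies of
two solutions, one period cell at a time. It needs no Dirichlet correctors and
no regularity theory for operators with variable coefficients.
\end{abstract}

\section{Introduction}

The subject of this note is the speed at which the Dirichlet eigenvalues of
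\begin{equation}\label{operator}
\cL_\e=-\operatorname{div}\big(A(x/\e)\nabla\big)
=-\partial_i\big[a_{ij}(x/\e)\,\partial_j\big],\qquad \e>0,
\end{equation}
approach their limits as $\e\to0$. The operator acts on $\R^m$-valued
functions, repeated indices are summed from $1$ to $d$, and each $a_{ij}(y)$
is a real $m\times m$ matrix depending measurably on $y\in\R^d$. For
$\xi=(\xi_1,\dots,\xi_d)\in(\R^m)^d$ we write $(A\xi)_i=a_{ij}\xi_j$.
The coefficients are taken to be symmetric and elliptic,
\begin{equation}\label{elliptic}
a_{ij}^T=a_{ji},\qquad
\kappa|\xi|^2\le A(y)\xi\cdot\xi\le\kappa^{-1}|\xi|^2
\end{equation}
for some $\kappa\in(0,1)$, and periodic,
\begin{equation}\label{periodic}
A(y+z)=A(y)\qquad\text{for all } z\in\mathbb{Z}^d.
\end{equation}
Let $\cL_0=-\operatorname{div}(\widehat A\nabla)$ be the homogenized operator,
whose definition is recalled in Section 2. For $\e\ge0$, list the Dirichlet
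eigenvalues of $\cL_\e$ in a bounded domain $\Omega$, with multiplicity, as
$\lambda_{\e,1}\le\lambda_{\e,2}\le\cdots$. We prove the following.

\begin{thm}\label{main}
Let $A$ satisfy \eqref{elliptic} and \eqref{periodic}, and let
$\Omega\subset\R^d$, $d\ge2$, be a bounded domain. Assume either that $\Omega$
is $C^{1,1}$, or that $m=1$ and $\Omega$ is convex. Then for all $\e>0$ and
$k\ge1$,
\begin{equation}\label{main-estimate}
|\lambda_{\e,k}-\lambda_{0,k}|\le C\e\,\lambda_{0,k}^{3/2},
\end{equation}
with a constant $C$ determined by $A$ and $\Omega$.
\end{thm}

\begin{remark}
This is Theorem 1.1 of Kenig, Lin and Shen \cite{KLS}, except that $A$ need
not be H\"older continuous when $m\ge2$. Their results on normal derivatives
of eigenfunctions are not considered here.
\end{remark}

For $f\in L^2(\Omega;\R^m)$ and $\e\ge0$, let
$u_\e=T_\e f\in H^1_0(\Omega;\R^m)$ solve $\cL_\e u_\e=f$. The estimate
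$\|u_\e-u_0\|_{L^2}\le C\e\|f\|_{L^2}$, for which see
\cite{Griso,KLS-L2,Suslina-L2,SZ}, gives \eqref{main-estimate} with the
exponent $2$ in place of $3/2$. In \cite{KLS} the missing half power comes from
an expansion of $u_\e$ with Dirichlet correctors, accurate to order $\e$ in
$H^1_0$; see also \cite[Section 6.2]{Shen}. That proof requires $L^\infty$
bounds for the cell correctors, the flux correctors and the Dirichlet
correctors. These rest on the De Giorgi--Nash theorem and the maximum
principle for equations, and on the theory of Avellaneda and Lin \cite{AL} for
systems. In $C^{1,1}$ domains one can also deduce \eqref{main-estimate}, for
measurable $A$, by taking $\zeta=-\lambda_{0,k}$ in Suslina's bound
\cite{Suslina-zeta}
\[
\|(\cL_\e-\zeta)^{-1}-(\cL_0-\zeta)^{-1}\|_{L^2\to L^2}
\le C\big(\e|\zeta|^{-1/2}+\e^2\big)\qquad(\zeta\le-1,\ \e\text{ small}).
\]
Her proof combines whole-space estimates from Floquet--Bloch theory with an
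analysis of a boundary layer term and a duality argument. Thus we claim no
novelty for the statement of Theorem \ref{main}, only for its proof.

The mini-max principle sees only the energy $\langle u_\e,f\rangle$, where
$\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\Omega;\R^m)$. We
therefore estimate this number directly, and show that
\begin{equation}\label{energy}
|\langle u_\e-u_0,f\rangle|
\le C\e\,\|\nabla u_0\|_{L^2(\Omega)}\|f\|_{L^2(\Omega)}.
\end{equation}
This inequality is implicit in \cite[Section 3]{KLS}, as a consequence of the
expansion mentioned above. Our point is that it does not require such an
accurate expansion. We simply switch off the ordinary corrector near
$\partial\Omega$. This makes an error of order $\sqrt\e$ in $H^1$, but the
boundary cells contribute at most $C\int|\nabla u_0|^2$ to the error in the
energy, the integral being taken over a strip of width $C\e$. On every other
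cell, Poincar\'e's inequality supplies the factor $\e$. After taking square
roots, \eqref{energy} says that the norms $\langle T_\e f,f\rangle^{1/2}$ and
$\langle T_0f,f\rangle^{1/2}$ differ by at most $C\e\|f\|_{L^2}$, and the
theorem follows at once.

The tools are familiar. Flux correctors are classical \cite{JKO}. Smoothing at
scale $\e$ is used in \cite{ZP,PS}, and subtracting a constant on each cell is
the device of Bramble and Hilbert \cite{BH}. That a boundary layer is counted
twice in a duality pairing is the idea behind the $L^2$ estimates of
\cite{Griso,Suslina-L2,SZ}; the argument of Shen and Zhuge \cite{SZ} is the
closest to ours. Since we pair $u_\e-u_0$ only with $f$ itself, no dual
problem has to be expanded, and one bound on a single cell replaces the
separate smoothing and boundary layer estimates of those papers.

We quote just one regularity result, and it concerns constant coefficients.
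If $\widehat A$ is constant and satisfies \eqref{elliptic}, and $\Omega$ is as
in Theorem \ref{main}, then $u_0\in H^2(\Omega;\R^m)$ and
\begin{equation}\label{H2}
\|u_0\|_{H^2(\Omega)}\le C\|f\|_{L^2(\Omega)}.
\end{equation}
See \cite[Theorem 4.18]{McLean} for $C^{1,1}$ domains and
\cite[Theorem 3.2.1.2]{Grisvard} for convex ones. In both cases $\Omega$ is a
Lipschitz domain. Estimate \eqref{energy} is proved in Section 2, and Theorem
\ref{main} in Section 3.

\section{Convergence rates for energies}

From now on $A$ and $\Omega$ are as in Theorem \ref{main}, and $C$ denotes
constants depending only on them. We write $Y=(0,1)^d$ and $h^\e(x)=h(x/\e)$,
and abbreviate
\[
\|h\|=\|h\|_{L^2(\Omega)},\qquad \|h\|_U=\|h\|_{L^2(U\cap\Omega)}.
\]

By the Lax--Milgram lemma there are unique correctors
$\chi_j\in H^1_{\rm per}(Y;\R^{m\times m})$ of mean zero with
$\partial_i(a_{ij}+a_{i\ell}\partial_\ell\chi_j)=0$. Set
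\begin{equation}\label{cell}
\widehat a_{ij}=\int_Y(a_{ij}+a_{i\ell}\partial_\ell\chi_j),\qquad
b_{ij}=\widehat a_{ij}-a_{ij}-a_{i\ell}\partial_\ell\chi_j .
\end{equation}
The matrix $\widehat A=(\widehat a_{ij})$ satisfies \eqref{elliptic}. Indeed,
the cell equation gives
\[
\widehat A\xi\cdot\eta
=\int_YA\big(\xi+\nabla(\chi_j\xi_j)\big)\cdot\big(\eta+\nabla(\chi_i\eta_i)\big),
\]
so $\widehat A$ is symmetric and $\widehat A\xi\cdot\xi$ is the minimum of
$\int_YA(\xi+\nabla\psi)\cdot(\xi+\nabla\psi)$ over periodic $\psi$. Taking
$\psi=0$ gives the upper bound, and Jensen's inequality gives the lower one.

We begin with two standard facts, whose proofs are included for completeness;
compare \cite{JKO} for the first and \cite{PS,SZ} for the second.

\begin{lemma}\label{flux}
There are $F_{\ell ij}\in H^1_{\rm per}(Y;\R^{m\times m})$ with
$\partial_\ell F_{\ell ij}=b_{ij}$ and $F_{\ell ij}=-F_{i\ell j}$.
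\end{lemma}

\begin{proof}
Since $b_{ij}\in L^2(Y)$ has mean zero, Fourier series give
$h_{ij}\in H^2_{\rm per}(Y)$ with $\Delta h_{ij}=b_{ij}$. Since
$\partial_ib_{ij}=0$, the periodic function $\partial_ih_{ij}$ is harmonic,
hence constant. Take $F_{\ell ij}=\partial_\ell h_{ij}-\partial_ih_{\ell j}$.
\end{proof}

\begin{lemma}\label{strip}
Let $\Omega_t=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<t\}$. For all
$t>0$ and $g\in H^1(\Omega)$,
\[
\int_{\Omega_t}|g|^2\le Ct\,\|g\|\,\|g\|_{H^1(\Omega)}.
\]
\end{lemma}

\begin{proof}
Only small $t$ need be considered. Then $\Omega_t$ is covered by finitely many
fixed charts $\{|x'|<r,\ 0<x_d-\psi(x')<r\}\subset\Omega$, in rotated
coordinates and with $\psi$ Lipschitz, and in each chart it lies in
$\{x_d-\psi(x')<Ct\}$. On almost every vertical segment $I$ of a chart,
\[
\sup_I|g|^2\le\frac1r\int_I|g|^2+2\int_I|g|\,|\nabla g|.
\]
Multiply by $Ct$, integrate in $x'$, and use the Cauchy--Schwarz inequality.
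\end{proof}

The next lemma bounds the error in the energy by means of an arbitrary smooth
substitute $G$ for $\nabla u_0$.

\begin{lemma}\label{residual}
Let $g=\nabla u_0$ and $G\in C_0^\infty(\Omega;(\R^m)^d)$. Define
\begin{equation}\label{vE}
\begin{aligned}
v&=u_0+\e\chi_j^\e G_j,\\
E_i&=(\widehat a_{ij}-a_{ij}^\e)(g_j-G_j)
-\e\,(F_{\ell ij}+a_{i\ell}\chi_j)^\e\,\partial_\ell G_j .
\end{aligned}
\end{equation}
Then
\begin{equation}\label{residual-estimate}
|\langle u_\e-v,f\rangle|\le\int_\Omega|E|\,\big(|\nabla v|+\kappa^{-1}|E|\big).
\end{equation}
\end{lemma}

\begin{proof}
Clearly $v\in H^1_0(\Omega;\R^m)$, and
\begin{equation}\label{gradv}
\partial_\ell v=g_\ell+(\partial_\ell\chi_j)^\e G_j+\e\chi_j^\e\,\partial_\ell G_j .
\end{equation}
By \eqref{cell} and Lemma \ref{flux},
\[
\begin{aligned}
\widehat a_{ij}g_j-a_{i\ell}^\e\partial_\ell v
&=(\widehat a_{ij}-a_{ij}^\e)(g_j-G_j)+b_{ij}^\e G_j
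-\e(a_{i\ell}\chi_j)^\e\partial_\ell G_j\\
&=E_i+\e\,\partial_\ell\big(F_{\ell ij}^\e G_j\big).
\end{aligned}
\]
The last term belongs to $L^2$, and it is divergence free because
$F_{\ell ij}$ is skew in $\ell$ and $i$. Put $w=u_\e-v$. Since
$\cL_\e u_\e=\cL_0u_0$, we obtain
\begin{equation}\label{weak}
\int_\Omega A^\e\nabla w\cdot\nabla\varphi=\int_\Omega E\cdot\nabla\varphi
\qquad\text{for all }\varphi\in H^1_0(\Omega;\R^m).
\end{equation}
The choice $\varphi=w$ gives $\|\nabla w\|\le\kappa^{-1}\|E\|$. The choice
$\varphi=u_\e=v+w$ and the symmetry of $A$ give
\[
\langle w,f\rangle=\int_\Omega A^\e\nabla w\cdot\nabla u_\e
=\int_\Omega E\cdot\nabla v+\int_\Omega E\cdot\nabla w .
\]
Together these prove \eqref{residual-estimate}.
\end{proof}

\begin{thm}\label{energy-theorem}
Estimate \eqref{energy} holds for all $\e>0$ and $f\in L^2(\Omega;\R^m)$.
\end{thm}

\begin{proof}
Fix $\rho\in C_0^\infty(B(0,1/2))$ with $\int\rho=1$, and apply Lemma
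\ref{residual} with
\[
G(x)=\e^{-d}\int_{\Omega\setminus\Omega_\e}\rho\Big(\frac{x-y}{\e}\Big)\,g(y)\,dy,
\qquad g=\nabla u_0 .
\]
This function is smooth and has compact support in $\Omega$.

Let $Q$ run over the cells $\e(z+Y)$, $z\in\mathbb{Z}^d$, and let $2Q$ be the
concentric open cube of side $2\e$. No point lies in more than $2^d$ of the
cubes $2Q$. For $x\in Q$, the integral defining $G(x)$ involves only points of
$2Q$. So, by the Cauchy--Schwarz inequality,
\begin{equation}\label{sup}
\sup_Q\big(|G|+\e|\nabla G|\big)\le C\e^{-d/2}\|g\|_{2Q}.
\end{equation}
On the other hand, $\|h^\e\|_Q\le\e^{d/2}\|h\|_{L^2(Y)}$ for every periodic
$h$, in particular for $h=\chi,\nabla\chi,F$. Inserting these two bounds in
\eqref{vE} and \eqref{gradv}, we find that on every cell
\begin{equation}\label{every-cell}
\e^{-1}\|v-u_0\|_Q+\|\nabla v\|_Q+\|E\|_Q\le C\|g\|_{2Q}.
\end{equation}

Call $Q$ an interior cell if $2Q\subset\Omega\setminus\Omega_\e$. For such a
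cell, subtracting a constant $c$ from $g$ subtracts the same constant from $G$
on $Q$. This leaves $E$ unchanged on $Q$, since $E$ involves only $g-G$ and
$\nabla G$. Hence the bound just obtained for $\|E\|_Q$ holds with $g-c$ in
place of $g$. Taking for $c$ the mean of $g$ over $2Q$ and using Poincar\'e's
inequality, we get
\begin{equation}\label{interior-cell}
\|E\|_Q\le C\|g-c\|_{2Q}\le C\e\|\nabla g\|_{2Q}.
\end{equation}
Every other cell satisfies $2Q\cap\Omega\subset\Omega_t$, where
$t=(1+2\sqrt d)\e$.

Now sum over the cells. By \eqref{residual-estimate}, \eqref{every-cell} and
\eqref{interior-cell},
\[
\begin{aligned}
|\langle u_\e-v,f\rangle|
&\le C\sum_Q\|E\|_Q\,\|g\|_{2Q}\\
&\le C\e\sum_{Q\text{ interior}}\|\nabla g\|_{2Q}\,\|g\|_{2Q}
+C\int_{\Omega_t}|g|^2\\
&\le C\e\,\|g\|\,\|g\|_{H^1(\Omega)},
\end{aligned}
\]
where the last step uses the Cauchy--Schwarz inequality and Lemma \ref{strip}.
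By \eqref{H2}, this is at most $C\e\|g\|\,\|f\|$. Finally, \eqref{every-cell}
also gives $\|v-u_0\|\le C\e\|g\|$, so $|\langle v-u_0,f\rangle|$ obeys the
same bound. Adding the two proves \eqref{energy}.
\end{proof}

\section{Convergence rates for the spectrum}

For $\e\ge0$ the operator $T_\e$ is compact, self-adjoint and positive definite
on $L^2(\Omega;\R^m)$, with eigenvalues $\lambda_{\e,k}^{-1}$. In terms of
$N_\e(f)=\langle T_\e f,f\rangle^{1/2}$, the mini-max principle reads
\begin{equation}\label{minimax}
\lambda_{\e,k}^{-1/2}=\max_{\dim V=k}\ \min_{f\in V,\ \|f\|=1}N_\e(f),
\end{equation}
where $V$ ranges over the subspaces of $L^2(\Omega;\R^m)$.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $\|f\|=1$. Since $\kappa\|\nabla u_0\|^2\le N_0(f)^2$, Theorem
\ref{energy-theorem} gives
\[
|N_\e(f)-N_0(f)|=\frac{|\langle u_\e-u_0,f\rangle|}{N_\e(f)+N_0(f)}
\le\frac{C\e\|\nabla u_0\|}{N_0(f)}\le C\e .
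\]
It follows from \eqref{minimax} that, for every $k$,
\[
\big|\lambda_{\e,k}^{-1/2}-\lambda_{0,k}^{-1/2}\big|\le C\e .
\]
Both $A$ and $\widehat A$ satisfy \eqref{elliptic}, so a comparison of Rayleigh
quotients on $H^1_0(\Omega;\R^m)$ shows that
$\lambda_{\e,k}\le\kappa^{-2}\lambda_{0,k}$. Therefore
\[
|\lambda_{\e,k}-\lambda_{0,k}|
=\lambda_{\e,k}^{1/2}\lambda_{0,k}^{1/2}
\big(\lambda_{\e,k}^{1/2}+\lambda_{0,k}^{1/2}\big)
\big|\lambda_{\e,k}^{-1/2}-\lambda_{0,k}^{-1/2}\big|
\le C\e\,\lambda_{0,k}^{3/2}. \qedhere
\]
\end{proof}

\begin{remark}
The proof uses only that $\Omega$ is a bounded Lipschitz domain in which
\eqref{H2} holds. It also applies to the positive Neumann eigenvalues, whenever
\eqref{H2} holds for the Neumann problem. One lets $T_\e$ be the Neumann
solution operator on functions of mean zero. Since $G$ has compact support,
\eqref{weak} then holds for all $\varphi\in H^1(\Omega;\R^m)$, and the rest of
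the argument is the same, with $H^1$ in place of $H^1_0$.
\end{remark}

\end{document}
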